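\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{problem}{Problem}
\newtheorem*{known}{Characterization of L-shadowing}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Asymptotic local product structure and shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuum-wise expansive homeomorphism of a compact metric space has the L-shadowing property if and only if it has the asymptotic local product structure. This extends the shadowing lemma of Artigue, Carvalho, Cordeiro and Vieitez for cw-hyperbolic homeomorphisms, strictly so even on Peano continua, and turns it into an equivalence. Without expansivity the statement is false, and we find the exact threshold: a local product structure with rate of convergence $\omega$ forces L-shadowing if and only if $\sum\omega(n)/n<\infty$. We also construct a mixing cw-hyperbolic homeomorphism with no periodic points, so the conclusion cannot be strengthened to periodic shadowing, and another one with uncountably many fixed points.
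\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For an Anosov diffeomorphism, the local unstable manifold of a point meets the local stable manifold of every nearby point. In other words, a pseudo-orbit with a single small jump is followed by a true orbit. Bowen \cite{Bow} obtained the shadowing lemma by removing the jumps of a general pseudo-orbit one after another. Each step disturbs the previous ones by an exponentially small amount, and these disturbances can be added. The argument extends to expansive homeomorphisms through the hyperbolic metric of Fathi \cite{Fat}, and Achigar \cite{Ach} gave a proof that needs no special metric. In the expansive case, therefore, shadowing is decided by pseudo-orbits with one jump. We study how far this principle survives beyond expansivity.

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$ and $d_t(x,y)=d(f^t(x),f^t(y))$ for $t\in\Z$. The following weakening of expansivity is due to Kato \cite{Kato}.

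\begin{definition}
The homeomorphism $f$ is \emph{continuum-wise expansive} (cw-expansive) if there is $c>0$ such that every continuum $C\subset X$ with $\diam f^n(C)\leq c$ for all $n\in\Z$ is a point.
\end{definition}

Without expansivity there are several kinds of local stable set. We write
\[
W^s_\eps(x)=\{z: d_t(z,x)\leq\eps \text{ for all } t\geq0\},
\]
\[
V^s_\eps(x)=\{z\in W^s_\eps(x): d_t(z,x)\to0 \text{ as } t\to+\infty\},
\]
and $C^s_\eps(x)$ for the connected component of $x$ in $W^s_\eps(x)$. The sets $W^u_\eps(x)$, $V^u_\eps(x)$ and $C^u_\eps(x)$ are defined in the same way with $f^{-1}$. Each kind has its own product structure.

\begin{definition}
We say that $f$ has the \emph{local product structure} if for every $\eps>0$ there is $\delta>0$ such that $W^u_\eps(x)\cap W^s_\eps(y)\neq\emptyset$ whenever $d(x,y)<\delta$. Replacing $W$ by $V$ defines the \emph{asymptotic local product structure}, and replacing $W$ by $C$ defines the \emph{cw-local product structure}. A cw-expansive homeomorphism with the cw-local product structure is \emph{cw-hyperbolic}.
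\end{definition}

Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} introduced cw-hyperbolicity and proved that it implies L-shadowing, a strong form of shadowing defined in \cite{CC}. Their proof follows Bowen, with exponential estimates supplied by a metric on the space of marked continua. It needs the intersections to lie on stable and unstable continua, and this forces $X$ to be locally connected. In \cite{ACCV20} the same authors had shown that L-shadowing is equivalent to shadowing together with the asymptotic local product structure.

Other criteria assume a fast rate of convergence. Artigue \cite{Art} derives a strong form of shadowing from a continuous hyperbolic bracket, and Blank \cite{Bl1,Bl2} derives several shadowing properties from a gluing property with a summable rate. Antunes, Carvalho and Cordeiro \cite{ACC} showed that the convergence in the asymptotic local product structure can be made uniform, provided L-shadowing is already known. These results lead to the following problem.

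\begin{problem}
Does the asymptotic local product structure alone imply L-shadowing? If not, what has to be added?
\end{problem}

In Section \ref{sec:cw} we prove that the answer is yes for every cw-expansive homeomorphism, on any compact metric space (Theorem \ref{thm:cw}). In Section \ref{sec:rate} we show that the answer is no in general, and we determine exactly which rates of convergence can replace cw-expansivity (Theorem \ref{thm:dini}). Section \ref{sec:ex} shows that Theorem \ref{thm:cw} covers new systems even on Peano continua, and answers Questions 1, 2 and 3 of \cite{ACCV} (Theorem \ref{thm:ex}).

\section{Cw-expansivity and shadowing}\label{sec:cw}

\subsection{The shadowing lemma}
A sequence $(x_k)_{k\in\Z}$ is a \emph{$\delta$-pseudo-orbit} if $d(f(x_k),x_{k+1})\leq\delta$ for all $k$. It is \emph{$\eps$-shadowed} by $z$ if $d(f^k(z),x_k)\leq\eps$ for all $k$. The \emph{shadowing property} asks that for each $\eps>0$ there be $\delta>0$ such that all $\delta$-pseudo-orbits are $\eps$-shadowed.

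\begin{definition}
We say that $f$ has the \emph{L-shadowing property} if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit with $d(f(x_k),x_{k+1})\to0$ as $|k|\to\infty$ is $\eps$-shadowed by a point $z$ with $d(f^k(z),x_k)\to0$ as $|k|\to\infty$.
\end{definition}

We use the following result, which is Theorem E of \cite{ACCV20}.

\begin{known}
A homeomorphism of a compact metric space has the L-shadowing property if and only if it has both the shadowing property and the asymptotic local product structure.
\end{known}

Our first theorem removes shadowing from this characterization.

\begin{theorem}\label{thm:cw}
A cw-expansive homeomorphism of a compact metric space has the L-shadowing property if and only if it has the asymptotic local product structure.
\end{theorem}

If $f$ is cw-expansive and $\eps$ is small, then $C^s_\eps(x)\subset V^s_\eps(x)$ and $C^u_\eps(x)\subset V^u_\eps(x)$ by \cite[Proposition 2.1]{Kato}. So Theorem \ref{thm:cw} contains the shadowing lemma \cite[Theorem 2.1]{ACCV}. It also applies to every homeomorphism of a totally disconnected compact metric space. Combining it with Theorems B and F of \cite{ACCV20} gives a spectral decomposition.

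\begin{corollary}
A cw-expansive homeomorphism with the asymptotic local product structure has finitely many chain recurrent classes. Each class is a disjoint union of finitely many compact sets that are cyclically permuted, and the return map to each of these sets is topologically mixing.
\end{corollary}

The hypotheses of Theorem \ref{thm:cw} give no exponential estimate, so we do not add up the disturbances in Bowen's construction. Instead, we observe that its successive approximations form a chain with very short steps. Such a chain behaves like a continuum, and cw-expansivity bounds its diameter however many steps it has.

\subsection{Uniform convergence and chains}
We say that $z$ \emph{joins $x$ to $y$ at time $\tau$ with accuracy $\eps$} if $d_t(z,x)\leq\eps$ for $t\leq\tau$ and $d_t(z,y)\leq\eps$ for $t\geq\tau$.

The first lemma is a version of \cite[Theorem B]{ACC}, where L-shadowing is assumed. The compactness argument is essentially theirs. The point here is that it only requires removing two jumps.

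\begin{lemma}\label{lem:unif}
Suppose that $f$ has the asymptotic local product structure. For every $\eps>0$ there is $\delta>0$ with the following property. For each $\eta>0$ there is $N$ such that, whenever $d(x,y)\leq\delta$, some $z\in W^u_\eps(x)\cap W^s_\eps(y)$ satisfies
\[
d_{-n}(z,x)\leq\eta\quad\text{and}\quad d_n(z,y)\leq\eta\qquad\text{for all } n\geq N.
\]
\end{lemma}

\begin{proof}
Choose $\delta$ such that $d(x,y)\leq\delta$ implies $V^u_{\eps/3}(x)\cap V^s_{\eps/3}(y)\neq\emptyset$. We may assume that $\eta\leq\eps/3$. Pick $\theta\in(0,\eta/2)$ such that points at distance less than $2\theta$ can be joined with accuracy $\eta/2$. Then pick $\theta'\in(0,\theta)$ such that points at distance less than $\theta'$ can be joined with accuracy $\theta$.

Fix a pair $(x_0,y_0)$ with $d(x_0,y_0)\leq\delta$. Take $w\in V^u_{\eps/3}(x_0)\cap V^s_{\eps/3}(y_0)$ and $n_0\geq1$ with $d_{-n_0}(w,x_0)<\theta'$ and $d_{n_0}(w,y_0)<\theta'$. For all $(x,y)$ in a neighbourhood $U$ of $(x_0,y_0)$ we still have $d_{-n_0}(w,x)<\theta'$ and $d_{n_0}(w,y)<\theta'$, and also
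\[
d_{-n}(w,x)<2\eps/3,\qquad d_n(w,y)<2\eps/3\qquad(0\leq n\leq n_0).
\]
Let $w'$ join $x$ to $w$ at time $-n_0$ with accuracy $\theta$. Then $d_{n_0}(w',y)<2\theta$, so some $z$ joins $w'$ to $y$ at time $n_0$ with accuracy $\eta/2$. The orbit of $z$ is within $\eta$ of the orbit of $x$ for $t\leq-n_0$, of $w$ for $|t|\leq n_0$, and of $y$ for $t\geq n_0$. Hence the conclusion holds on $U$ with $N=n_0$. Cover the compact set $\{(x,y):d(x,y)\leq\delta\}$ by finitely many such neighbourhoods and take the largest $n_0$.
\end{proof}

For a continuum $C$ let $\Delta(C)=\sup_{n\in\Z}\diam f^n(C)$. Call a number $c>0$ \emph{omitted} if no continuum has $\Delta(C)=c$. If $f$ is cw-expansive, then all small numbers are omitted. An \emph{$\eta$-chain} is a finite set that can be listed so that consecutive points are at distance at most $\eta$.

\begin{lemma}\label{lem:chain}
If $c$ is omitted, there are $b\in(0,c)$, $m\geq1$ and $\eta>0$ such that every $\eta$-chain $F$ with $\diam f^n(F)\leq c$ for $|n|\leq m$ has $\diam F\leq b$.
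\end{lemma}

\begin{proof}
Otherwise, for every large $k$ there is a $(1/k)$-chain $F_k$ with $\diam F_k>c-1/k$ and $\diam f^n(F_k)\leq c$ for $|n|\leq k$. A Hausdorff limit $C$ of a subsequence is a continuum with $\diam C=c$ and $\diam f^n(C)\leq c$ for all $n$. Thus $\Delta(C)=c$, a contradiction.
\end{proof}

\subsection{The shadowing property}
We start with the usual reduction to widely spaced jumps. Call $p_0,\dots,p_r\in X$ an \emph{$(N,\gamma)$-sequence} if $d_{kN}(p_{k-1},p_k)\leq\gamma$ for $1\leq k\leq r$. Say that $z$ \emph{$\beta$-traces} it if $d_t(z,p_k)\leq\beta$ whenever $0\leq k\leq r$ and $kN\leq t<(k+1)N$.

\begin{lemma}\label{lem:spaced}
Suppose that for each $\beta>0$ there are $N\geq1$ and $\gamma>0$ such that every $(N,\gamma)$-sequence is $\beta$-traced. Then $f$ has the shadowing property.
\end{lemma}

\begin{proof}
If $\alpha$ is small, every $\alpha$-pseudo-orbit $(x_t)$ satisfies $d(f^i(x_t),x_{t+i})\leq\min\{\beta,\gamma\}$ for all $t$ and $0\leq i\leq N$. The points $p_k=f^{-kN}(x_{kN})$, $0\leq k\leq r$, then form an $(N,\gamma)$-sequence. A point that $\beta$-traces it $2\beta$-shadows $x_0,\dots,x_{rN}$. So every finite piece of an $\alpha$-pseudo-orbit is $2\beta$-shadowed, and by compactness so is the whole pseudo-orbit.
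\end{proof}

Theorem \ref{thm:cw} follows from the characterization of L-shadowing and the next result.

\begin{theorem}\label{thm:omit}
If $f$ has the asymptotic local product structure and there are arbitrarily small omitted numbers, then $f$ has the shadowing property.
\end{theorem}

\begin{proof}
Given $\beta>0$, take an omitted $c\leq\beta/2$, and let $b,m,\eta$ be as in Lemma \ref{lem:chain}. Let $\delta$ be given by Lemma \ref{lem:unif} for $\eps=c-b$. Decrease $\eta$ so that $\eta\leq\delta/2$, and let $N\geq m$ be given by Lemma \ref{lem:unif} for this $\eta$. We show that every $(N,\delta/2)$-sequence $p_0,\dots,p_r$ is $\beta$-traced.

Put $z_0=p_0$. Suppose that $z_{k-1}$ has been defined and that $d_{kN}(z_{k-1},p_{k-1})\leq\eta$. Then $d_{kN}(z_{k-1},p_k)\leq\delta$. Lemma \ref{lem:unif}, applied at time $kN$, gives $z_k$ with
\begin{align}
d_t(z_k,z_{k-1})&\leq\eps\quad\text{for } t\leq kN,\label{eq:a}\\
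d_t(z_k,z_{k-1})&\leq\eta\quad\text{for } t\leq (k-1)N,\label{eq:b}\\
d_t(z_k,p_k)&\leq\eps\quad\text{for } t\geq kN,\label{eq:c}
\end{align}
and $d_{(k+1)N}(z_k,p_k)\leq\eta$. This defines $z_0,\dots,z_r$.

Let $F_k=\{z_k,\dots,z_r\}$. We prove by descending induction on $k$ that
\begin{equation}\label{eq:d}
\diam f^t(F_k)\leq c\ \text{ for } t\leq(k+1)N,\qquad
\diam f^t(F_k)\leq b\ \text{ for } t\leq kN.
\end{equation}
This is clear for $k=r$. Assume it for $k+1$. For $t\leq(k+1)N$, inequality \eqref{eq:a} gives
\[
\diam f^t(F_k)\leq\diam f^t(F_{k+1})+d_t(z_{k+1},z_k)\leq b+\eps=c,
\]
which is the first bound. Now let $t\leq kN$. By \eqref{eq:b}, the set $f^t(F_k)$ is an $\eta$-chain. Since $t+m\leq(k+1)N$, the first bound shows that $\diam f^{t+n}(F_k)\leq c$ for $|n|\leq m$. Lemma \ref{lem:chain} gives the second bound.

Finally, if $kN\leq t<(k+1)N$, then \eqref{eq:c} and \eqref{eq:d} give $d_t(z_r,p_k)\leq c+\eps\leq\beta$. Lemma \ref{lem:spaced} completes the proof.
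\end{proof}

\begin{remark}
Theorem \ref{thm:omit} extends Theorem \ref{thm:cw} to subsystems of countable products of cw-expansive homeomorphisms, and so to their inverse limits. Let the $i$-th factor have a metric $d^{(i)}\leq1$ and a cw-expansivity constant $c_i\leq1/2$. Use the metric $\max_i a_id^{(i)}$, where $0<a_{i+1}<a_ic_i$. If $i$ is the first coordinate in which a continuum $C$ is non-trivial, then $a_ic_i<\Delta(C)\leq a_i$. So every $a_ic_i$ is omitted.
\end{remark}

\begin{remark}
The ordinary local product structure is not enough, even for ordinary shadowing. Let $K$ be the middle-thirds Cantor set. Let $X\subset K^\Z$ consist of the constant sequences and of the sequences with values in the two endpoints of a single gap. This space is compact and totally disconnected, so the shift is cw-expansive. Pseudo-orbits with arbitrarily small jumps lead from the constant $0$ to the constant $1$, while no element of $X$ oscillates by more than $1/3$. Hence shadowing fails.

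To see the local product structure, fix $\eta>0$, call a sequence \emph{large} if it oscillates by more than $\eta$, and let $x,y$ be very close. If both are large, they belong to the same gap and can be concatenated. If only $x$ is large, continue its past by the constant $x_0$, and argue symmetrically if only $y$ is large. If neither is large, $x$ itself will do. The accuracy obtained tends to zero with $\eta$.
\end{remark}

\section{Shadowing without expansivity}\label{sec:rate}

We now drop all expansivity and ask how fast the convergence has to be. A \emph{rate} is a non-increasing function $\omega\colon\{0,1,2,\dots\}\to(0,\infty)$ that tends to zero.

\begin{definition}
We say that $f$ has the \emph{local product structure with rate $\omega$} if for every $\eps>0$ there is $\delta>0$ such that, whenever $d(x,y)<\delta$, some $z\in W^u_\eps(x)\cap W^s_\eps(y)$ satisfies
\[
d_{-n}(z,x)\leq\omega(n)\quad\text{and}\quad d_n(z,y)\leq\omega(n)\qquad\text{for all } n\geq0.
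\]
\end{definition}

This implies the asymptotic local product structure. Bowen's argument gives shadowing when $\sum\omega(n)<\infty$. The true threshold is a Dini condition.

\begin{theorem}\label{thm:dini}
For a rate $\omega$ the following are equivalent.
\begin{enumerate}
\item $\sum_{n\geq1}\omega(n)/n<\infty$.
\item Every homeomorphism of a compact metric space that has the local product structure with rate $\omega$ has the L-shadowing property.
\item Every topologically mixing homeomorphism of a Peano continuum that has the cw-local product structure and the local product structure with rate $\omega$ has the shadowing property.
\end{enumerate}
\end{theorem}

For example, the rate $(\log(n+2))^{-a}$ is sufficient exactly when $a>1$. By Cauchy condensation, (1) is equivalent to $\sum_i\omega(2^i)<\infty$. Since L-shadowing implies shadowing, (2) implies (3). The other two implications are proved below.

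\subsection{The Dini condition}
We remove the jumps in the order given by a binary tree. This kind of parallel gluing is used by Blank \cite{Bl1,Bl2} with summable rates. What we add is that a given instant feels only about one gluing at each dyadic distance.

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
By the characterization of L-shadowing, it suffices to verify the hypothesis of Lemma \ref{lem:spaced}. Given $\beta>0$, let $\delta$ correspond to $\eps=\beta/3$ and choose $N$ such that
\[
S:=\sum_{i\geq0}\omega(2^iN)\leq\min\{\eps,\delta/4\}.
\]
Let $p_0,\dots,p_r$ be an $(N,\delta/4)$-sequence. By repeating the last point we may assume that $r+1=2^h$.

A \emph{block of level $j$} is a set $B=\{a2^j,\dots,(a+1)2^j-1\}\subset\{0,\dots,r\}$. We define points $z_B$ by induction on $j$ so that
\begin{equation}\label{eq:ends}
d_{a2^jN}(z_B,p_{\min B})\leq\sum_{i<j}\omega(2^iN),\qquad
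d_{(a+1)2^jN}(z_B,p_{\max B})\leq\sum_{i<j}\omega(2^iN).
\end{equation}
At level $0$ put $z_{\{k\}}=p_k$. For $j\geq1$, let $B'$ and $B''$ be the left and right halves of $B$, and let $m_B=(2a+1)2^{j-1}N$. By \eqref{eq:ends},
\[
d_{m_B}(z_{B'},z_{B''})\leq2S+\delta/4<\delta.
\]
So there is $z_B$ whose orbit at time $t$ is within $\min\{\eps,\omega(|t-m_B|)\}$ of the orbit of $z_{B'}$ if $t\leq m_B$, and of the orbit of $z_{B''}$ if $t\geq m_B$. Both times in \eqref{eq:ends} are at distance $2^{j-1}N$ from $m_B$, so \eqref{eq:ends} holds for $B$.

Let $z$ be the point attached to the block of level $h$, and let $kN\leq t<(k+1)N$. Write $m_j=m_B$ for the block $B$ of level $j$ that contains $k$. Then
\[
d_t(z,p_k)\leq\sum_{j=1}^h\min\{\eps,\omega(|t-m_j|)\}.
\]
The number $m_j$ is an odd multiple of $2^{j-1}N$. Hence, for each $i\geq0$, the numbers $m_j$ with $j\geq i+2$ are distinct multiples of $2^{i+1}N$, and at most one of them satisfies $|t-m_j|<2^iN$. Altogether at most $i+2$ indices satisfy this inequality. Thus the $(i+3)$-th smallest of the distances $|t-m_j|$ is at least $2^iN$. It follows that $d_t(z,p_k)\leq2\eps+S\leq\beta$.
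\end{proof}

The proof also works when the rate is allowed to depend on $\eps$.

\subsection{Slower rates}
In the next example each gluing lowers the nearby coordinates a little. When the Dini series diverges, these losses add up to a definite amount. We write $\sigma$ for the shift, $(\sigma x)_n=x_{n+1}$.

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)}]
Assume that $\sum\omega(n)/n=\infty$, and put $\theta(n)=\omega(2|n|)$ for $n\in\Z$. Then $\sum_i\theta(2^i)=\infty$. For integers $0\leq j\leq k$ define
\[
h(j,k)=\max\Big\{0,\ 1-\sum_{j<i\leq k}\theta(2^i)\Big\}.
\]
Let $X$ be the set of $x\in[0,1]^\Z$ such that, for all $0\leq j\leq k$,
\begin{equation}\label{eq:X}
\text{each interval of $2^k$ integers contains one of $2^j$ integers on which } x\leq h(j,k).
\end{equation}
The condition is automatic for $j=k$. The set $X$ is closed and shift invariant. It is also \emph{hereditary}: if $x\in X$ and $0\leq u\leq x$, then $u\in X$. We use the metric
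\[
d(x,y)=\sup_{n\in\Z}\min\{\theta(n),|x_n-y_n|\},
\]
which induces the product topology.

\smallskip
\emph{The bracket.} For arbitrary $x,y\in X$ let $\rho=d(x,y)$. Put $w_n=x_n$ for $n<0$ and $w_n=y_n$ for $n\geq0$, and define $z=[x,y]$ by
\[
z_n=\max\{0,\ w_n-\min\{\rho,\theta(n)\}\}.
\]
We check \eqref{eq:X} for $z$. Let $j<k$ and let $I$ be an interval of $2^k$ integers. If $0\notin I$, then $z\leq x$ on $I$ or $z\leq y$ on $I$, and we are done. If $0\in I$, then $\theta(n)\geq\theta(2^k)$ on $I$, and there are two cases.

If $\rho<\theta(2^k)$, then on $I$ we have $|x_n-y_n|\leq\rho$ and $z_n=\max\{0,w_n-\rho\}\leq x_n$, so we are done again.

If $\rho\geq\theta(2^k)$, note that one half of $I$ consists only of negative or only of non-negative integers. That half contains an interval of $2^j$ integers on which $w\leq h(j,k-1)$. On this interval
\[
z\leq\max\{0,h(j,k-1)-\theta(2^k)\}=h(j,k).
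\]
Hence $z\in X$.

\smallskip
\emph{The rate.} We claim that for all $m\geq0$,
\begin{equation}\label{eq:rate}
d_m(z,y)\leq\min\{2\rho,\omega(m)\}\quad\text{and}\quad d_{-m}(z,x)\leq\min\{2\rho,\omega(m)\}.
\end{equation}
Indeed, $d_m(z,y)=\sup_n\min\{\theta(n-m),|z_n-y_n|\}$. For $n\geq0$ we have $|z_n-y_n|\leq\min\{\rho,\theta(n)\}$, and one of $n$ and $|n-m|$ is at least $m/2$. So the $n$-th term is at most $\min\{\rho,\omega(m)\}$. For $n<0$ we have $\theta(n-m)\leq\min\{\theta(n),\omega(m)\}$ and $|z_n-y_n|\leq\rho+|x_n-y_n|$. So the $n$-th term is at most $\min\{2\rho,\omega(m)\}$. The second inequality is proved in the same way. Thus $\sigma$ has the local product structure with rate $\omega$.

Applying \eqref{eq:rate} to $[\sigma^m x,\sigma^{-m'}y]$ gives an orbit that goes from the $\omega(m)$-ball about $x$ to the $\omega(m')$-ball about $y$ in $m+m'$ steps, for all $m,m'\geq0$. So $\sigma$ is topologically mixing.

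Consider the straight segments from $y$ to the coordinatewise minimum of $y$ and $z$, and from there to $z$. They lie in $X$ by heredity. Each point $u$ on them has $|u_n-y_n|\leq|z_n-y_n|$ for all $n$, so $d_m(u,y)\leq d_m(z,y)$. Hence $z\in C^s_{2\rho}(y)$, and likewise $z\in C^u_{2\rho}(x)$. This is the cw-local product structure. It also shows that any two points $x,y$ lie in a continuum of diameter at most $8d(x,y)$, so $X$ is a Peano continuum.

\smallskip
\emph{Failure of shadowing.} Let $e$ be the indicator of $\{0\}$. It belongs to $X$, since it vanishes on one half of every interval of even length. Repeating $\sigma^{-L}e,\dots,\sigma^{L-1}e$ periodically gives a $\theta(L)$-pseudo-orbit. If $u$ $\eps$-shadows it with $\eps<\min\{1,\theta(0)\}$, then $u_n>0$ for all $n$ in a coset of $2L\Z$. Choose $j$ with $2^j\geq2L$, and then $k$ with $h(j,k)=0$. By \eqref{eq:X}, $u$ vanishes on an interval of $2^j$ integers, a contradiction. Since $\theta(L)\to0$, shadowing fails.
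\end{proof}

Note that this bracket is continuous and satisfies $[x,x]=x$. So even a shadowing bracket in the sense of \cite{Art}, with uniform convergence, does not imply shadowing.

\subsection{A one-dimensional example}
Cw-expansivity forces $X$ to have finite dimension \cite{Kato}, and one might hope that this is all Theorem \ref{thm:cw} needs. It is enough in dimension zero, but not in dimension one. We use the theorem of Hurewicz \cite[Theorem VI 7]{HW}: if a continuous map $X\to Y$ of compact metric spaces has fibres of dimension at most $k$, then $\dim X\leq\dim Y+k$.

\begin{proposition}
There is a homeomorphism of a one-dimensional compact metric space that has the asymptotic local product structure but not the shadowing property.
\end{proposition}

\begin{proof}
A \emph{mark} of $x\in(\{0\}\cup[1,2])^\Z$ is an integer $n$ with $x_n\neq0$. Its \emph{gap} is the distance to the next mark on the right, and is infinite if there is none. An \emph{$r$-run} is a finite set of successive marks, all with gap $r$. Let $Y$ be the closed shift invariant set defined by the following conditions, for all integers $0\leq k\leq r$ with $r\geq1$.
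\begin{enumerate}
\item[(i)] A mark with gap $r$ has its value in $G_r=\{1+i/r:0\leq i\leq r\}$.
\item[(ii)] Every $r$-run of $2^k$ marks contains a mark with value at least $1+k/r$.
\end{enumerate}
Recording the set of marks maps $Y$ into $\{0,1\}^\Z$. At most one mark has infinite gap, so each fibre lies in the product of an interval and finite sets. Hence $\dim Y\leq1$. The sequences with a single mark at $0$ form an arc, so $\dim Y=1$.

Consider the periodic pseudo-orbit built from $e$ as in the previous proof. A point that shadows it closely has its marks exactly on a coset of $2L\Z$, with values less than $2$. This violates (ii) for $k=r=2L$. So shadowing fails.

Now let $R\geq1$ be an integer, and let $x,y\in Y$ satisfy $|x_n-y_n|<1/R$ for $|n|\leq R2^R$. They have the same marks in this window. Put $w_n=x_n$ for $n<0$ and $w_n=y_n$ for $n\geq0$. Only the last negative mark can have changed its gap, and if it has, its new gap $r$ exceeds $R$. If $r$ is finite, round its value up to $G_r$. Next, for every mark $n$ with finite gap $r>R$ and $|n|\leq r2^r$, add $1/r$ to its value unless that value is $2$. The resulting sequence $z$ satisfies (i). Moreover $0\leq z_n-w_n\leq2/R$, and $z_n-w_n\to0$ as $|n|\to\infty$.

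To check (ii), take an $r$-run of $2^k$ marks of $z$ with $1\leq k\leq r$. If the run and the mark following it are all negative or all non-negative, then it is a run of $x$ or of $y$, and (ii) is inherited. Otherwise all these marks lie in $[-r2^r,r2^r]$.

If $r\leq R$, it is a run of both $x$ and $y$. Their values on it lie in $G_r$ and differ by less than $1/r$, so they coincide, and (ii) is again inherited. If $r>R$, then the first half of the run is a run of $x$ on the negative side, or the second half is a run of $y$ on the non-negative side. So some mark of the run has $w_n\geq1+(k-1)/r$, and hence $z_n\geq1+k/r$.

Thus $z\in Y$. Given $\eps>0$, we get $z\in V^u_\eps(x)\cap V^s_\eps(y)$ as soon as $R$ is large enough.
\end{proof}

\section{Cw-hyperbolicity without periodic points}\label{sec:ex}

A periodic pseudo-orbit of an expansive homeomorphism with shadowing is shadowed by a periodic point. It is natural to seek the same improvement of the cw-hyperbolic shadowing lemma. Carvalho and Rego \cite{CR} proved density of periodic points in the non-wandering set under a continuity hypothesis on the holonomies, and Carvalho, Oprocha and Rego \cite{COR} proved periodic shadowing under such a hypothesis. On surfaces, the cw-hyperbolic homeomorphisms for which the sets $C^s_c(x)\cap C^u_c(x)$ are finite were classified in \cite{ACOS}.

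Question 1 of \cite{ACCV} asks whether cw-hyperbolicity alone gives periodic points. Question 2 asks whether it allows infinitely many fixed points. Question 3 asks whether it is possible that no $c>0$ makes the cardinality of $C^s_c(x)\cap C^u_c(x)$ bounded. The next theorem answers all three.\footnote{The bibliography of \cite{ACCu} lists a work entitled \emph{Continuum-wise hyperbolicity and periodic points}. It was not available to us, and we cannot rule out an overlap with parts (b) and (c).}

\begin{theorem}\label{thm:ex}
Each of the following is realized by a topologically mixing cw-expansive homeomorphism $f$ of a two-dimensional Peano continuum.
\begin{enumerate}
\item[(a)] $f$ has the L-shadowing property but is not cw-hyperbolic.
\item[(b)] $f$ is cw-hyperbolic and has no periodic point.
\item[(c)] $f$ is cw-hyperbolic and has uncountably many fixed points.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, the set $C^s_\eps(x)\cap C^u_\eps(x)$ contains a Cantor set for every $x$ and every $\eps>0$.
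\end{theorem}

The spaces are Cantor sets of tori glued along thin sets, in the manner of Laakso's spaces \cite{Laa}. Periods are excluded one at a time by the factors of an infinite product, as in the example with L-shadowing in \cite[Theorem D]{ACCV20}.

\subsection{The construction}
Let $T$ be the automorphism of $\T^2=\R^2/\Z^2$ with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\lambda=(3+\sqrt5)/2$. A \emph{site} is a pair $a=(p,n)$ with $p\geq1$ and $n\in\Z$. We use one of two graphs on the sites. The \emph{empty graph} has no edges. In the \emph{period graph}, $(p,n)$ is adjacent to $(p,n\pm p)$.

A \emph{colouring} assigns to each site one of the four standard basis vectors of $\R^4$, with different vectors at adjacent sites. Each site has at most two neighbours, so any partial colouring extends to a colouring. In particular the shift $(\sigma\xi)_{p,n}=\xi_{p,n+1}$ is mixing on the compact space $Z$ of colourings.

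Choose continuous functions $\varphi_p\colon\T^2\to[-1,1]$, each with a zero, and put $\varphi_{p,n}=\varphi_p\circ T^n$. Define
\[
\Phi(x,\xi)=\big(x,(\varphi_a(x)\xi_a)_a\big),\qquad X=\Phi(\T^2\times Z),\qquad f(x,v)=(Tx,\sigma v).
\]
Thus the colour of a site $a$ is forgotten above the zeros of $\varphi_a$. We give $X$ the metric
\[
d((x,v),(y,v'))=\max\Big\{|x-y|,\ \sup_{p,n}2^{-p-|n|}|v_{p,n}-v'_{p,n}|\Big\},
\]
where $|x-y|$ is the flat distance. Different colours are orthogonal, so
\begin{equation}\label{eq:orth}
\xi_a\neq\zeta_a\quad\Longrightarrow\quad|\varphi_a(x)\xi_a-\varphi_a(y)\zeta_a|\geq\max\{|\varphi_a(x)|,|\varphi_a(y)|\}.
\end{equation}

Since $f\circ\Phi=\Phi\circ(T\times\sigma)$, the map $f$ is a mixing homeomorphism. The projection $X\to\T^2$ has totally disconnected fibres, and $T$ is expansive, so $f$ is cw-expansive. The theorem of Hurewicz gives $\dim X\leq2$, and equality holds because $X$ contains tori.

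For a continuum $J\subset\T^2$, let $E(J)$ be the set of sites $a$ such that $\varphi_a$ has no zero on $J$. For $\zeta\in Z$ put
\[
K(J,\zeta)=\{\Phi(x,\xi): x\in J,\ \xi\in Z,\ \xi=\zeta\text{ on }E(J)\}.
\]

\begin{lemma}\label{lem:K}
The set $K(J,\zeta)$ is a continuum, and $f(K(J,\zeta))=K(TJ,\sigma\zeta)$. Its diameter tends to zero with $\diam J$, uniformly in $J$ and $\zeta$.
\end{lemma}

\begin{proof}
Compactness and the formula for the image are immediate. The $a$-coordinates of two points of $K(J,\zeta)$ differ by at most twice the oscillation of $\varphi_a$ on $J$, whether or not $a\in E(J)$. This gives the statement about diameters.

For connectedness we use the standard recolouring argument for graphs with two more colours than the maximal degree (see \cite{Jer}). Let $\xi\in Z$ agree with $\zeta$ on $E(J)$. We change $\zeta$ into $\xi$ one site at a time, calling a site \emph{wrong} while its current colour differs from its colour in $\xi$. Enumerate the sites and treat them in turn. If $a$ is wrong, then any neighbour of $a$ that carries the colour $\xi_a$ is wrong too. Give each such neighbour a colour different from $\xi_a$ and from the colours of its own neighbours. Then give $a$ the colour $\xi_a$.

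Only wrong sites are changed. So the sites of $E(J)$ are untouched, and each site keeps its colour after its turn. We obtain colourings $\zeta=\zeta^0,\zeta^1,\dots$ converging to $\xi$, where consecutive ones differ in at most one site $a\notin E(J)$. The continua $\Phi(J\times\{\zeta^i\})$ and $\Phi(J\times\{\zeta^{i+1}\})$ meet above a zero of $\varphi_a$. The closure of the union of all these continua is a connected subset of $K(J,\zeta)$ that contains $\Phi(J\times\{\zeta\})$ and $\Phi(J\times\{\xi\})$. As $\xi$ was arbitrary, $K(J,\zeta)$ is connected.
\end{proof}

Since $E(\T^2)=\emptyset$, the space $X=K(\T^2,\zeta)$ is connected.

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(b)} and \textup{(c)}]
Take $\varphi_p(x)=\cos(2^p\pi x_1)$, where $x_1$ is the first coordinate of $x$. Use the period graph for (b) and the empty graph for (c).

\smallskip
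\emph{The cw-local product structure.} Let $e^u$ and $e^s$ be eigenvectors of $T$ for $\lambda$ and $\lambda^{-1}$ with first coordinate $1$, and put
\[
J^u(x)=\{x+te^u:|t|\leq r\},\qquad J^s(y)=\{y+te^s:|t|\leq r\}.
\]
Given $\eps>0$, Lemma \ref{lem:K} lets us fix $r>0$ so small that, for all $x,y,\xi,\zeta$,
\begin{equation}\label{eq:inc}
K(J^u(x),\xi)\subset C^u_\eps(\Phi(x,\xi)),\qquad K(J^s(y),\zeta)\subset C^s_\eps(\Phi(y,\zeta)).
\end{equation}
Along $J^u(x)$, the argument of the cosine in $\varphi_{p,n}$ sweeps an interval of half-length $\pi2^p\lambda^nr$. Along $J^s(y)$ the half-length is $\pi2^p\lambda^{-n}r$. Therefore
\begin{align}
(p,n)\in E(J^u(x))&\ \Longrightarrow\ 2^p\lambda^nr<\tfrac12\ \text{ and }\ |\varphi_{p,n}(x)|\geq\sin(\pi2^p\lambda^nr),\label{eq:Eu}\\
(p,n)\in E(J^s(y))&\ \Longrightarrow\ 2^p\lambda^{-n}r<\tfrac12.\label{eq:Es}
\end{align}
Call a site $a=(p,n)\in E(J^u(x))$ \emph{critical} if it is equal or adjacent to a site of $E(J^s(y))$. A critical site satisfies
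\[
2^p\lambda^nr<\tfrac12\quad\text{and}\quad 2^p\lambda^{-n-p}r<\tfrac12.
\]
Multiplying gives $(4/\lambda)^p<1/(4r^2)$. As $\lambda<4$, this bounds $p$, and then the two inequalities bound $|n|$. So all critical sites lie in a finite set that depends only on $r$. By \eqref{eq:Eu}, there is $\kappa>0$, depending only on $r$, such that $|\varphi_a(x)|\geq\kappa$ at every critical site.

By \eqref{eq:orth} there is now $\delta>0$ with the following property. If the distance from $\Phi(x,\xi)$ to $\Phi(y,\zeta)$ is less than $\delta$, then $\xi_a=\zeta_a$ at every critical site, and there is a point $w\in J^u(x)\cap J^s(y)$. In this case the restrictions of $\xi$ to $E(J^u(x))$ and of $\zeta$ to $E(J^s(y))$ agree on their common domain. Together they give different colours to adjacent sites: if $a\in E(J^u(x))$ is adjacent to $b\in E(J^s(y))$, then $\xi_a=\zeta_a\neq\zeta_b$. Extend them to a colouring $\chi$. Then
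\[
\Phi(w,\chi)\in K(J^u(x),\xi)\cap K(J^s(y),\zeta).
\]
By \eqref{eq:inc}, $f$ is cw-hyperbolic. In particular nearby points lie in a small continuum, so $X$ is locally connected.

\smallskip
\emph{Periodic points.} In case (b), suppose that $f^p(x,v)=(x,v)$. The vectors $v_{p,n}$ and $v_{p,n+p}$ are then both equal and orthogonal, so they vanish. Hence $\varphi_p(T^nx)=0$ for all $n$. This means that $u_n=2^p(T^nx)_1$ equals $1/2$ modulo $1$ for all $n$. But $T^2=3T-I$ gives $u_2=3u_1-u_0=0$ modulo $1$, a contradiction.

In case (c) we have $\varphi_a(0)=1$ for every $a$. The points $\Phi(0,\xi)$ with $\xi_{p,n}$ independent of $n$ form a Cantor set of fixed points.

\smallskip
\emph{Intersections.} Fix $\Phi(x,\xi)$. For all large $p$, the site $(p,0)$ lies outside $E(J^u(x))\cup E(J^s(x))$, by \eqref{eq:Eu} and \eqref{eq:Es}. Also $\varphi_p(x)=0$ for at most one $p$. The sites $(p,0)$ are pairwise non-adjacent, so each can independently be given at least two colours while the rest of $\xi$ is kept. This produces a Cantor set in $K(J^u(x),\xi)\cap K(J^s(x),\xi)$, and \eqref{eq:inc} applies.
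\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}\textup{(a)}]
Let $B_k$ be the open ball of radius $1/k$ about $0\in\T^2$. As $T$ is mixing, there is an increasing sequence $(n_k)$ such that $T^{-n}(B_k)$ is $(1/k)$-dense whenever $|n|\geq n_k$. For $n_k\leq|n|<n_{k+1}$, choose a finite set $A_n\subset B_k$ such that $T^{-n}(A_n)$ is $(2/k)$-dense. The set $A=\{0\}\cup\bigcup_nA_n$ is countable and compact. Use the empty graph, let $\varphi_1$ be the distance to $A$, and let $\varphi_p=0$ for $p\geq2$.

If $J$ is a closed ball about $y$, then $E(J)$ is finite and $\varphi_a(y)\neq0$ for $a\in E(J)$. By \eqref{eq:orth}, $K(J,\zeta)$ is a neighbourhood of $\Phi(y,\zeta)$. So $X$ is a Peano continuum by Lemma \ref{lem:K}.

Let $\Phi(x,\xi)$ and $\Phi(y,\zeta)$ be close, and let $w$ be the local intersection of the unstable line of $x$ with the stable line of $y$. Let $\chi$ equal $\xi$ at the sites with $n<0$ and $\zeta$ at the others. Since $\varphi_1$ is $1$-Lipschitz, the $(1,n)$-coordinate of $\Phi(w,\chi)$ is within $\lambda^n|w-x|$ of that of $\Phi(x,\xi)$ for $n<0$. It is within $\lambda^{-n}|w-y|$ of that of $\Phi(y,\zeta)$ for $n\geq0$. The two given points have close coordinates on a long window about $n=0$. Hence, for any prescribed $\eps>0$,
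\[
\Phi(w,\chi)\in V^u_\eps(\Phi(x,\xi))\cap V^s_\eps(\Phi(y,\zeta))
\]
once they are close enough. By Theorem \ref{thm:cw}, $f$ has the L-shadowing property.

Finally, choose $y$ whose stable and unstable lines avoid the countable set $\bigcup_nT^n(A)$. This is possible because countably many lines have measure zero. For small $\eps$, the continua $C^u_\eps(\Phi(y,\xi))$ and $C^s_\eps(\Phi(y,\zeta))$ project into these lines, where no $\varphi_{1,n}$ vanishes. So the colour $v_{1,n}/\varphi_{1,n}(x)$ is continuous, and hence constant, on each of the two continua. They are therefore disjoint if $\xi_{1,n}\neq\zeta_{1,n}$ for some $n$. Let $\xi$ and $\zeta$ differ only at $(1,n)$, with $|n|$ large. Then $\Phi(y,\xi)$ and $\Phi(y,\zeta)$ are arbitrarily close, so the cw-local product structure fails.
\end{proof}

Our constructions do not take place on manifolds, and we leave two questions open there.

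\begin{question}
On a closed manifold, does the asymptotic local product structure imply the shadowing property?
\end{question}

\begin{question}
Does every cw-hyperbolic homeomorphism of a closed manifold of dimension at least three have a periodic point?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ach} M. Achigar, \emph{A note on Anosov homeomorphisms}, arXiv:1904.04490.

\bibitem{ACC} M. Antunes, B. Carvalho and W. Cordeiro, \emph{L-shadowing for the induced hyperspace homeomorphism}, arXiv:2512.08677.

\bibitem{ACOS} R. Arruda, B. Carvalho, P. Oprocha and A. Sarmiento, \emph{Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities}, arXiv:2606.11943.

\bibitem{Art} A. Artigue, \emph{Shadowing maps}, arXiv:2504.00171.

\bibitem{ACCV20} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Beyond topological hyperbolicity: the L-shadowing property}, J. Differential Equations \textbf{268} (2020), 3057--3080.

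\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Continuum-wise hyperbolicity}, J. Differential Equations \textbf{378} (2024), 512--538. Numbering as in arXiv:2011.08147.

\bibitem{ACCu} A. Artigue, B. Carvalho and J. Cueto, \emph{$C^1$-generic continuum-wise expansive surface diffeomorphisms}, arXiv:2603.12909.

\bibitem{Bl1} M. Blank, \emph{Average shadowing and gluing property}, arXiv:2202.13407.

\bibitem{Bl2} M. Blank, \emph{Average shadowing revisited}, arXiv:2205.10769.

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{Positively $n$-expansive homeomorphisms and the L-shadowing property}, J. Dynam. Differential Equations \textbf{31} (2019), 1005--1016.

\bibitem{COR} B. Carvalho, P. Oprocha and E. Rego, \emph{Continuum-wise hyperbolicity, periodic shadowing, and measures of maximal entropy}, arXiv:2503.08991.

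\bibitem{CR} B. Carvalho and E. Rego, \emph{Stable/unstable holonomies, density of periodic points, and transitivity for continuum-wise hyperbolic homeomorphisms}, arXiv:2306.00524.

\bibitem{Fat} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. \textbf{126} (1989), 249--262.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Jer} M. Jerrum, \emph{A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph}, Random Structures Algorithms \textbf{7} (1995), 157--165.

\bibitem{Kato} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{Laa} T. J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.

\end{thebibliography}

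\end{document}
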